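\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\parskip 1mm

\title[The Lee form of a pluricanonical LCAK metric]{On the Lee form of pluricanonical
locally conformally almost K\"ahler metrics: a proof without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addison, Dr\u{a}ghici and Lejmi showed that the Lee form $\theta$ of a compact
pluricanonical locally conformally almost K\"ahler manifold is parallel as soon as
$D\theta$ is $L^2$-orthogonal to the contraction of the Nijenhuis tensor with the Lee
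field. We give a short, self-contained proof of this theorem. It involves no curvature
tensor and no Bochner formula, and its only global step is an average of Green's formula
over large squares in the plane.
\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ with fundamental form $F=g(J\cdot,\cdot)$ is
\emph{locally conformally almost K\"ahler} (LCAK) if $dF=\theta\wedge F$ for a closed
$1$-form $\theta$, the Lee form. Write $T=\theta^\sharp$ for the Lee field, $D$ for the
Levi-Civita connection and $N$ for the Nijenhuis tensor. Following~\cite{ADL}, we call
the structure \emph{pluricanonical} if, for all vectors $X,Y$,
\begin{equation}\label{pluri}
D\theta(JX,JY)=-D\theta(X,Y),\qquad g(N(X,Y),T)=g(N(X,Y),JT)=0.
\end{equation}

For integrable $J$ this notion goes back to Kokarev~\cite{K}, and on a compact manifold
it then forces $D\theta=0$, by work of A.~Moroianu and S.~Moroianu~\cite{MM} and of Ornea
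and Verbitsky~\cite{OV}. Addison, Dr\u{a}ghici and Lejmi~\cite{ADL} found that this fails
without integrability, and their main theorem identifies the obstruction. Here $N(T)$
stands for the $2$-tensor $g(N(T,\cdot),\cdot)$.

\begin{thm*}[Theorem~\ref{main}]
Every compact pluricanonical LCAK manifold of dimension $2n$ satisfies
\[
\int_M\|D\theta\|^2\,F^n=2\int_M g(N(T),D\theta)\,F^n .
\]
In particular, if $\int_M g(N(T),D\theta)\,F^n=0$, then $D\theta=0$.
\end{thm*}

The proof in~\cite{ADL} first establishes a Bochner-type formula and evaluates it with
the expression for $DJ$ on an LCAK manifold. This leaves a star-Ricci term, which is
removed by computing $\delta^g dF$ and comparing the star-Ricci form with the Ricci form
of the first canonical Hermitian connection. The proof of the integrable case
in~\cite{MM} differentiates $\|D\theta\|^2$ twice along $T$ and $JT$ and applies the
maximum principle. It needs the pointwise relation $\Lie_{JT}J=J\Lie_TJ$, which is not
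available here. More recently, Lejmi~\cite{L} and
Cappelletti-Montano~\cite[Theorem~2.5]{CM} obtained $D\theta=0$ under different, local
hypotheses.

We replace all the curvature computations by the following fact, which requires no
assumption on $dF$ or on $N$.

\begin{prop*}[Proposition~\ref{commuting}]
If two commuting vector fields $X,Y$ on a compact almost Hermitian manifold preserve $F$,
then $\int_M\tr\big(J\,(\Lie_XJ)(\Lie_YJ)\big)\,F^n=0$.
\end{prop*}

The reason is that the integral of this trace over a square of side $r$ in an orbit of
the two flows is a boundary term of size $O(r)$, whereas the square has area $r^2$. The
theorem is the case $X=T$, $Y=JT$, in which the trace equals
$4\|D\theta\|^2-8g(N(T),D\theta)$.

Both halves of the argument have precedents. The idea of exploiting the commuting flows
of $T$ and $JT$ is due to~\cite{MM}, and the identities of Lemma~\ref{lee} appear there
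for integrable $J$ and in~\cite{ADL} in general. The integral in the proposition is, up
to a constant, the Donaldson--Fujiki form~\cite{Do,Fu} on the space of compatible almost
complex structures, which Reznikov~\cite{R} studied as a cocycle on symplectic vector
fields. Lemma~\ref{square} is an explicit version of the classical fact that the K\"ahler
form of the Siegel upper half-space has a bounded primitive (see Gromov~\cite{G}, and
Domic and Toledo~\cite{DT} for the related bound on triangles). Shelukhin~\cite{S} applied
this fact to families of almost complex structures. The averaging is the usual argument
by which bounded cohomology classes vanish on abelian groups. What we add is the
observation that these ideas give the theorem of~\cite{ADL} directly. None of the results
just cited is used in the proofs.

Section~\ref{proofs} contains the proof. It ends with a corollary recovering a second
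result of~\cite{ADL}, on the field $JT$. Section~\ref{example} illustrates the integral
identity on an example.

\section{Pluricanonical metrics and commuting flows}\label{proofs}

Our conventions are those of~\cite{ADL}. Manifolds have no boundary. LCAK manifolds have
dimension $2n\geq4$; on a surface the Lee form is zero by convention and there is nothing
to prove. A complex structure $J$ is compatible with a non-degenerate $2$-form $\omega$
if $\omega(\cdot,J\cdot)$ is an inner product. Endomorphisms and $2$-tensors are
identified by the metric and paired by $g(P,Q)=\tr(P^*Q)$. We put
$J\theta=-\theta\circ J$, so that $\iota_TF=J\theta$ and $\iota_{JT}F=-\theta$. The
Nijenhuis tensor is normalized by
\[
4N(X,Y)=[JX,JY]-[X,Y]-J[JX,Y]-J[X,JY].
\]
Since $(\Lie_XJ)Y=[X,JY]-J[X,Y]$, this definition can be rewritten as
\begin{equation}\label{nijenhuis}
\Lie_{JX}J=J\Lie_XJ+4N(X,\cdot).
\end{equation}
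Because $J^2=-\Id$, any first derivative of $J$ anticommutes with $J$.

\subsection{The Lee and anti-Lee fields}

Let $S$ be the endomorphism $X\mapsto D_XT$, so that $D\theta=g(S\cdot,\cdot)$. It is
symmetric because $d\theta=0$, and hence $\Lie_Tg=2g(S\cdot,\cdot)$. The first condition
in~\eqref{pluri} says that $SJ=-JS$.

\begin{lem}\label{lee}
On a pluricanonical LCAK manifold,
\[
\Lie_TF=\Lie_{JT}F=0,\qquad [T,JT]=0,\qquad J\Lie_TJ=-2S.
\]
\end{lem}

\begin{proof}
As $\theta(JT)=0$, Cartan's formula gives
\[
\Lie_{JT}F=-d\theta+\theta\wedge\theta=0,\qquad
\Lie_TF=dJ\theta+\|\theta\|^2F-\theta\wedge J\theta .
\]
By~\eqref{pluri}, the $(1,0)$-form $\alpha=\theta+iJ\theta$ vanishes on the image of $N$.
For vector fields $Z,W$ of type $(0,1)$ we therefore have
\[
i\,dJ\theta(Z,W)=d\alpha(Z,W)=-\alpha([Z,W])=\alpha(N(Z,W))=0 .
\]
So the real form $dJ\theta$ is $J$-invariant, and then so is $\Lie_TF$. On the other
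hand, differentiating $F=g(J\cdot,\cdot)$ gives
\[
\Lie_TF=g\big((2SJ+\Lie_TJ)\,\cdot,\cdot\big),
\]
which is $J$-anti-invariant because $2SJ+\Lie_TJ$ anticommutes with $J$. Thus
$\Lie_TF=0$ and $\Lie_TJ=-2SJ=2JS$.

Finally, $(\Lie_T\theta)\wedge F=\Lie_T\,dF=0$, so $\Lie_T\theta=0$ since $n\geq2$. Hence
$\iota_{[T,JT]}F=\Lie_T(\iota_{JT}F)=-\Lie_T\theta=0$, that is, $[T,JT]=0$.
\end{proof}

\subsection{Commuting vector fields preserving the fundamental form}

The next lemma takes place in a single vector space.

\begin{lem}\label{square}
Let $J=J(s,t)$, $(s,t)\in\R^2$, be a smooth family of compatible complex structures on a
symplectic vector space $(E,\omega)$ of dimension $2n$. Put $A=\partial_sJ$ and
$B=\partial_tJ$. Suppose that $\|A\|,\|B\|\leq C$ at each $(s,t)$, the norms being those
of the inner product $\omega(\cdot,J(s,t)\cdot)$. Then, for all $r>0$,
\[
\Big|\int_{[0,r]^2}\tr(JAB)\,ds\,dt\Big|\leq 8\sqrt{2n}\,Cr .
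\]
\end{lem}

\begin{proof}
Let $J_0=J(0,0)$. For $v\in E$ we have $\omega(v,J_0v)\geq0$, so that, in the norm of
$\omega(\cdot,J\cdot)$,
\[
\|v\|^2\leq\omega\big(v,(J+J_0)v\big)\leq\|v\|\,\|(J+J_0)v\| .
\]
Thus $K=(J+J_0)^{-1}$ exists and does not increase lengths. From
$(J+J_0)J_0=J(J+J_0)$ we get
\begin{equation}\label{K}
J_0K=KJ,\qquad\text{and hence}\qquad JK+KJ=\Id .
\end{equation}
Consider the $1$-form on $\R^2$
\[
\lambda=\tr(J_0KA)\,ds+\tr(J_0KB)\,dt .
\]
Since $J_0K=KJ$ does not increase lengths, both coefficients are at most $\sqrt{2n}\,C$
in absolute value.

We compute $d\lambda$ using $\partial_sK=-KAK$, $\partial_tK=-KBK$ and
$\partial_sB=\partial_tA$, and then~\eqref{K} and $JA=-AJ$:
\begin{align*}
d\lambda(\partial_s,\partial_t)&=-\tr(J_0KAKB)+\tr(J_0KBKA)\\
&=\tr(KA\,JK\,B)+\tr(KA\,KJ\,B)=\tr(KAB).
\end{align*}
Moreover $AB$ commutes with $J$, so
\[
\tr(JAB)=\tr\big((JK+KJ)JAB\big)=-2\tr(KAB).
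\]
Therefore $\tr(JAB)\,ds\wedge dt=-2\,d\lambda$. The estimate follows from Green's
formula, as the boundary of the square has length $4r$.
\end{proof}

\begin{prop}\label{commuting}
Let $(M,g,J,F)$ be a compact almost Hermitian manifold of dimension $2n$, and let $X,Y$
be vector fields with $\Lie_XF=\Lie_YF=0$ and $[X,Y]=0$. Then the function
$f=\tr\big(J\,(\Lie_XJ)(\Lie_YJ)\big)$ satisfies $\int_Mf\,F^n=0$.
\end{prop}

\begin{proof}
Let $\varphi_{s,t}$ be the action of $\R^2$ generated by $X$ and $Y$, and let $C$ bound
$\|\Lie_XJ\|$ and $\|\Lie_YJ\|$ on $M$. Fix $p\in M$. The action preserves $F$, so the
complex structures $J(s,t)=(\varphi_{s,t}^*J)_p$ on $T_pM$ are compatible with $F_p$,
with inner products $(\varphi_{s,t}^*g)_p$. Their derivatives are
\[
A=(\varphi_{s,t}^*\Lie_XJ)_p,\qquad B=(\varphi_{s,t}^*\Lie_YJ)_p,
\]
and these have norm at most $C$ for $(\varphi_{s,t}^*g)_p$. Lemma~\ref{square} gives
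\[
\Big|\int_{[0,r]^2}f(\varphi_{s,t}(p))\,ds\,dt\Big|\leq8\sqrt{2n}\,Cr .
\]
Integrate over $p\in M$. Since each $\varphi_{s,t}$ preserves the volume form $F^n$, we
obtain
\[
r^2\,\Big|\int_Mf\,F^n\Big|\leq8\sqrt{2n}\,Cr\int_MF^n .
\]
Divide by $r^2$ and let $r\to\infty$.
\end{proof}

\subsection{Parallelism of the Lee form}

\begin{thm}[\cite{ADL}]\label{main}
Every compact pluricanonical LCAK manifold $(M,g,J,F,\theta)$ of dimension $2n$ satisfies
\begin{equation}\label{identity}
\int_M\|D\theta\|^2\,F^n=2\int_M g(N(T),D\theta)\,F^n .
\end{equation}
In particular, if $\int_M g(N(T),D\theta)\,F^n=0$, then $D\theta=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lee}, Proposition~\ref{commuting} applies to $X=T$ and $Y=JT$. As
$J\Lie_TJ=-2S$ and $S$ is symmetric, it reads
\begin{equation}\label{orthogonal}
\int_Mg(S,\Lie_{JT}J)\,F^n=0 .
\end{equation}
By~\eqref{nijenhuis}, $\Lie_{JT}J=-2S+4N(T,\cdot)$, and substituting this
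gives~\eqref{identity}.
\end{proof}

Taking $N=0$, we recover the theorem of~\cite{MM,OV}. Relation~\eqref{orthogonal} also
yields the criterion of~\cite{ADL} for $JT$ to be Killing and holomorphic, which is
derived there from a second Bochner-type identity.

\begin{cor}[\cite{ADL}]\label{antilee}
On a compact pluricanonical LCAK manifold of dimension $2n$,
\[
\int_M\|\Lie_{JT}J\|^2\,F^n=8\int_Mg(N(JT),DJ\theta)\,F^n .
\]
If the right-hand side vanishes, then $JT$ preserves both $J$ and $g$.
\end{cor}

\begin{proof}
Put $B=\Lie_{JT}J$. Differentiating $g=F(\cdot,J\cdot)$ along $JT$ gives
$\Lie_{JT}g=-g(\cdot,JB\,\cdot)$. So $JB$ is symmetric, and the symmetric part of
$DJ\theta$ is $-\frac12JB$. The endomorphism
\[
4N(JT,\cdot)=-4JN(T,\cdot)=-JB-2JS
\]
is symmetric as well. Hence $8g(N(JT),DJ\theta)=\|B\|^2+2g(S,B)$, and the last term
integrates to zero by~\eqref{orthogonal}. If $B=0$, then also $\Lie_{JT}g=0$.
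\end{proof}

\section{An explicit example}\label{example}

The two sides of~\eqref{identity} need not vanish, as the following example
from~\cite[Section~4.1]{ADL} shows. The Lie algebra $\mathcal{A}_{4,8}$, whose simply
connected group has compact quotients, is given by
\[
[e_2,e_3]=e_1,\qquad[e_2,e_4]=e_2,\qquad[e_3,e_4]=-e_3 .
\]
Declare this basis orthonormal and set $Je_1=e_4$, $Je_2=e_3$. The structure is
pluricanonical, with $T=-e_4$ and $D\theta=e^3\otimes e^3-e^2\otimes e^2$. The brackets
give $N(T,e_2)=-\frac12e_2$ and $N(T,e_3)=\frac12e_3$, so that
\[
\|D\theta\|^2=2=2\,g(N(T),D\theta),
\]
in agreement with~\eqref{identity}. Here $JT=e_1$ is central, so $\Lie_{JT}J=0$ and the
integrand of~\eqref{orthogonal} vanishes at every point.

\end{document}
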